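\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\X}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\title[Gaussian decay of stationary waves]{Gaussian decay of all stationary waves\\ of the continuous resonant equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every stationary wave of the continuous resonant (CR) equation with finite Hamiltonian is entire and decays like a Gaussian, together with its Fourier transform. The wave may rotate at any speed, including the resonant speeds at which the linear part of the stationary equation has an infinite-dimensional kernel. An explicit family shows that there is no uniform Gaussian rate, even modulo symmetries. In the Bargmann--Fock space we obtain the optimal bound. We also disprove a conjecture of Germain, Hani and Thomann on purely rotating waves, and extend their approximation theorem to $L^2$.
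\end{abstract}

\maketitle

\section{Introduction}

\subsection{Presentation of the equation}
The continuous resonant equation of Faou, Germain and Hani \cite{FGH} is
\begin{equation}\label{CR}\tag{CR}
i\partial_t f=\T(f),\qquad (t,x)\in\R\times\R^2,
\end{equation}
where $\T(f)=\T(f,f,f)$ and
\begin{equation}\label{defT}
\T(f_1,f_2,f_3)(z)=\int_\R\int_{\R^2}f_1(z+x)f_2(z+\lambda x^\perp)\ov{f_3(z+x+\lambda x^\perp)}\,dx\,d\lambda .
\end{equation}
It governs small solutions of the cubic Schr\"odinger equation on a large torus. Germain, Hani and Thomann \cite{GHT} showed that it plays the same role for
\begin{equation}\label{nls}
i\partial_tu+Hu=|u|^2u,\qquad H=-\Delta+|x|^2 .
\end{equation}
Its Hamiltonian $\E(f)=\langle\T(f),f\rangle$ is a multiple of $\|e^{it\Delta}f\|_{L^4(\R\times\R^2)}^4$. The flow also conserves the mass $M=\|f\|_{L^2}^2$ and the angular momentum $P=\langle Lf,f\rangle$, where $L=i(x_2\partial_{x_1}-x_1\partial_{x_2})$.

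A \emph{stationary wave} is a solution $e^{-it(\omega+\mu L)}\phi$ with $\omega,\mu\in\R$. Its profile solves
\begin{equation}\label{EL}
\omega\phi+\mu L\phi=\T(\phi).
\end{equation}
In the terminology of \cite{GHT}, the wave is $M$-stationary if $\mu=0$, $M+\alpha P$-stationary if $\mu=\alpha\omega$, and $P$-stationary if $\omega=0$. We call it \emph{resonant} if $\mu\neq0$ and $\omega/\mu\in\Z$. In that case $\omega+\mu L$ vanishes on an infinite-dimensional space, and \eqref{EL} no longer expresses $\phi$ in terms of $\T(\phi)$.

\subsection{Known results}
Two general theorems on \eqref{EL} are proved in \cite{GHT}. By \cite[Theorem 4.4]{GHT}, $M$-stationary waves in $L^2$ decay exponentially in space and frequency. By \cite[Theorem 4.1]{GHT}, \emph{non-resonant} rotating waves are Schwartz functions, \emph{provided} they have some decay and regularity beyond $L^2$. The authors note that all their examples are Gaussians times polynomials, and they conjecture in a footnote that $P$-stationary waves are always $M$-stationary.

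For $\mu=0$ and $\phi\in L^2$, Gaussian decay is known. Jiang and Shao \cite[Theorem 1.1]{JS} proved that $e^{c|\xi|^2}\widehat\phi\in L^2$ for some $c>0$, and Fennell \cite{Fe} treated the one-dimensional analogues of \eqref{CR}. The weighted estimates used in \cite{GHT,JS} go back to Erdo\u gan, Hundertmark and Lee \cite{EHL}. They draw their coercivity from the linear part of the equation, so they do not apply to resonant waves.

Rotating waves are better understood in the Bargmann--Fock space, where the kernel of $\omega+\mu L$ has dimension at most one. There G\'erard, Germain and Thomann \cite[Theorem 1.3]{GGT} obtained
\begin{equation}\label{GGT}
|\phi(z)|\leq C_\eta e^{|z|^\eta-|z|^2/2}\qquad\text{for all }\ \eta>\Big(\frac12+\frac{\log2}{2\log 3}\Big)^{-1}=1.226\ldots
\end{equation}
Explicit waves in this and other invariant subspaces can be found in \cite{GGT,BBCE}.

Finally, \cite[Theorem 3.1]{GHT} shows that \eqref{CR} approximates \eqref{nls} for solutions which are small in the harmonic Sobolev space $\HH^s$, $s>1$. Related averaging theorems are proved in \cite{Fe,FMS,Ka}.

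\subsection{Obtained results}

\subsubsection{Gaussian decay}
Our main result, Theorem \ref{main}, states that for \emph{all} $(\omega,\mu)\in\R^2$, every solution of \eqref{EL} with $\E(\phi)<\infty$ satisfies
$$
e^{\sigma H}\phi\in L^2,\qquad |\phi(x)|+|\widehat\phi(x)|\leq Ce^{-c|x|^2}
$$
for some $\sigma,c,C>0$. The hypothesis is weaker than $\phi\in L^2$. The theorem contains both decay theorems of \cite{GHT} and that of \cite{JS}. In the resonant case we know of no earlier regularity result for general solutions.

The missing coercivity is supplied by the nonlinearity. We first compare $\phi$ with the solution $e^{i\tau H}\phi$ and use the monotonicity of $u\mapsto|u|^2u$, as in the difference quotient method for the $p$-Laplacian (see \cite{Li}). We then show that on an eigenspace of $L$, the linearization of $\T$ is bounded below at high frequency by a Toeplitz form with positive symbol. Lastly, the implicit function theorem shows that $\tau\mapsto e^{i\tau H}\phi$ is analytic. This use of a symmetry is a version of Angenent's parameter trick \cite{An}.

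\subsubsection{Sharpness and examples}
The exponent $2$ is optimal by Hardy's uncertainty principle. The finiteness of $\E$ cannot be dropped, since $1/|x|$ is a stationary wave \cite{FGH}. One might still hope for a universal rate $\sigma$ after normalizing by a symmetry. We disprove this in Proposition \ref{two}, by showing that the difference of two centered real Gaussians of equal mass is stationary. Proposition \ref{Pwave} constructs resonant waves and disproves the conjecture on $P$-stationary waves. Solutions generated by the other symmetries of \eqref{CR} are not considered here.

\subsubsection{The Bargmann--Fock space}
In this space the decay can be determined exactly. Theorem \ref{fock} replaces \eqref{GGT} by the optimal bound $Ce^{C|z|-|z|^2/2}$.

\subsubsection{Approximation of \eqref{nls}}
Theorem \ref{approx} extends \cite[Theorem 3.1]{GHT} to all $s\geq0$. Only the Hamiltonian of the data is required to be small.

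\subsection{Notations}
\begin{itemize}
\item $\langle f,g\rangle=\int_{\R^2}f\ov g$, and the Fourier transform is unitary.
\item $\HH^s$ has norm $\|f\|_s=\|H^{s/2}f\|_{L^2}$. For $s\geq 0$ this is equivalent to $\|f\|_{W^{s,2}}+\|\langle x\rangle^sf\|_{L^2}$, where $W^{s,2}$ is the usual Sobolev space.
\item $\phi_{n,m}$, with $|m|\leq n$ and $n+m$ even, is the orthonormal basis of special Hermite functions: $H\phi_{n,m}=2(n+1)\phi_{n,m}$ and $L\phi_{n,m}=m\phi_{n,m}$.
\item $\Pi_{\leq N}$ and $\Pi_{>N}$ project on the modes with $n\leq N$ and $n>N$.
\item $F_m$ is the space of tempered distributions with $Lf=mf$.
\item $\Omega=(\R/\pi\Z)\times\R^2$, $\ Uf(t,x)=e^{itH}f(x)$, and $U^*F=\int_0^\pi e^{-itH}F(t)\,dt$.
\item $A\lesssim B$ means $A\leq CB$. In Sections \ref{secdecay} and \ref{secfock}, $C$ may depend on $\phi,\omega,\mu$.
\end{itemize}

\section{Properties of $\T$ and $\E$}

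\subsection{The energy space}
The Strichartz estimate says that $U:L^2\to L^4(\Omega)$ and $U^*:L^{4/3}(\Omega)\to L^2$ are bounded. By \cite[Lemma 2.2]{GHT},
\begin{equation}\label{TU}
\T(f_1,f_2,f_3)=2\pi\,U^*\big(Uf_1\,Uf_2\,\ov{Uf_3}\big),\qquad \E(f)=2\pi\|Uf\|_{L^4(\Omega)}^4 .
\end{equation}
(With the normalization \eqref{defT}, the constant is twice the one displayed in \cite{GHT}, as one checks on a Gaussian using \eqref{gauss} below. This only affects the unit of time.)

Formula \eqref{TU} defines $\T(f)\in L^2$ for every $f$ in the energy space
$$
\X=\{f\in\mathcal S'(\R^2):\ Uf\in L^4(\Omega)\}.
$$
This space contains $L^2$ strictly: since $\E(\phi_{n,n})\approx n^{-1/2}$, it contains $\sum_j\phi_{2^j,2^j}$. Translation in $t$ shows that $\T(e^{i\tau H}f)=e^{i\tau H}\T(f)$ on $\X$.

Let $J_K=(1-H/2K)_+$. Then $J_Kf$ is a finite combination of Hermite functions, and $UJ_Kf$ is a Fej\'er mean of $Uf$ in the variable $t$. Hence
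\begin{equation}\label{fejer}
UJ_Kf\longrightarrow Uf\quad\text{in }L^4(\Omega)\quad\text{as }K\to\infty,\qquad f\in\X .
\end{equation}

\subsection{Multilinear estimates}

\begin{lemm}\label{bil}
We have $\|Uf\,Ug\|_{L^2(\Omega)}\lesssim\|f\|_1\|g\|_{-1/2}$. Consequently, for $\{i,j,k\}=\{1,2,3\}$,
\begin{align}
\|\T(f_1,f_2,f_3)\|_{1/2}&\lesssim\|f_i\|_{-1/2}\|f_j\|_1\|f_k\|_1,\label{T1}\\
\|\T(f_1,f_2,f_3)\|_{5/2}&\lesssim\|f_1\|_{3/2}\|f_2\|_{3/2}\|f_3\|_{3/2}.\label{T2}
\end{align}
\end{lemm}

\begin{proof}
We may take Schwartz functions. By \cite[Lemmas 2.1 and 2.2]{GHT}, $\|Uf\,Ug\|_{L^2(\Omega)}$ is a constant multiple of $\|e^{it\Delta}f\,e^{it\Delta}g\|_{L^2(\R^3)}$, and it is unchanged when $f,g$ are replaced by $\widehat f,\widehat g$.

Decompose $f$ and $g$ into inhomogeneous Littlewood--Paley pieces. For $N_1\ll N_2$, Bourgain's estimate \cite{Bo} reads
$$
\|e^{it\Delta}f_{N_1}e^{it\Delta}g_{N_2}\|_{L^2}\lesssim(N_1/N_2)^{1/2}\|f_{N_1}\|_{L^2}\|g_{N_2}\|_{L^2},
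$$
and for fixed $N_1$ these products are almost orthogonal. The frequencies $N_2\lesssim N_1$ are handled together by the $L^4$ estimate. Thus $f_{N_1}$ contributes at most $CN_1^{1/2}\|f_{N_1}\|_{L^2}\|g\|_{W^{-1/2,2}}$. Summing over $N_1\geq1$ and using the Fourier invariance,
$$
\|Uf\,Ug\|_{L^2}\lesssim\|f\|_1\min\big(\|g\|_{W^{-1/2,2}},\,\|\langle x\rangle^{-1/2}g\|_{L^2}\big).
$$
The adjoint of $g\mapsto Uf\,Ug$ therefore maps $L^2(\Omega)$ into both $W^{1/2,2}$ and $\langle x\rangle^{-1/2}L^2$, hence into $\HH^{1/2}$, with norm $\lesssim\|f\|_1$. This is the first claim.

Estimate \eqref{T1} follows from \eqref{TU} by duality and the Cauchy--Schwarz inequality. Estimate \eqref{T2} follows from \eqref{T1} and the identity
\begin{equation}\label{leib}
iH\T(f_1,f_2,f_3)=\T(iHf_1,f_2,f_3)+\T(f_1,iHf_2,f_3)+\T(f_1,f_2,iHf_3),
\end{equation}
which is the infinitesimal form of the commutation with $e^{i\tau H}$.
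\end{proof}

\begin{lemm}\label{compact}
If $\phi\in\X$, then
$$
\eta_N=\sup\big\{\|U\phi\,Ug\|_{L^2(\Omega)}:\ g=\Pi_{>N}g,\ \|g\|_0\leq1\big\}\longrightarrow0\quad\text{as }N\to\infty .
$$
\end{lemm}

\begin{proof}
By Lemma \ref{bil}, $\eta_N\lesssim\|U(\phi-J_K\phi)\|_{L^4}+N^{-1/4}\|J_K\phi\|_1$. Let $N\to\infty$, and then use \eqref{fejer}.
\end{proof}

\section{Regularity and decay of stationary waves}\label{secdecay}

\begin{theo}\label{main}
Let $\omega,\mu\in\R$, and let $\phi\in\X$ (for instance $\phi\in L^2$) solve \eqref{EL} in the sense of distributions. Then $e^{\sigma H}\phi\in L^2$ for some $\sigma>0$. Moreover, $\phi$ and $\widehat\phi$ extend to entire functions on $\C^2$, and with $\kappa=\tanh2\sigma$,
\begin{equation}\label{point}
|\phi(x+iy)|+|\widehat\phi(x+iy)|\leq C\exp\Big(-\frac\kappa2|x|^2+\frac1{2\kappa}|y|^2\Big),\qquad x,y\in\R^2 .
\end{equation}
\end{theo}

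If $\omega=\mu=0$, then $\E(\phi)=\lim_K\langle\T(\phi),J_K\phi\rangle=0$, so $\phi=0$. We assume from now on that $(\omega,\mu)\neq(0,0)$ and $\phi\neq0$.

In the resonant case, let $Q$ be the projector on $F_m$, where $m=-\omega/\mu$. Otherwise let $Q=0$. Let $G$ be the inverse of $\omega+\mu L$ on the range of $1-Q$, extended by zero on the range of $Q$. The nonzero numbers $\omega+\mu k$, $k\in\Z$, stay away from $0$. Thus $Q$ and $G$ are bounded on every $\HH^s$, and they commute with $H$. Equation \eqref{EL} is equivalent to
\begin{equation}\label{split}
(1-Q)\phi=G\T(\phi),\qquad Q\T(\phi)=0 .
\end{equation}
We write $u=U\phi$, $\ \phi_\tau=e^{i\tau H}\phi$ and $u_\tau=U\phi_\tau=u(\cdot+\tau)$. Each $\phi_\tau$ solves \eqref{split}.

\subsection{A monotonicity estimate}

\begin{prop}\label{mono}
For all $\tau\in\R$,
$$
\int_\Omega\big(|u|^2+|u_\tau|^2\big)|u_\tau-u|^2+\|\T(\phi_\tau)-\T(\phi)\|_0^2\lesssim\tau^2 .
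$$
In particular, $(1-Q)\phi\in\HH^2$ and $|u|^2\in W^{1,2}\big(\R/\pi\Z;L^2(\R^2)\big)$.
\end{prop}

\begin{proof}
Denote the integral by $X^2$; it is finite since $u\in L^4$. Set $w=\phi_\tau-\phi$ and $D=\T(\phi_\tau)-\T(\phi)\in L^2$. By \eqref{split}, $(1-Q)w=GD$ and $QD=0$. For $a,b\in\C$,
\begin{align}
\Re\big[(|a|^2a-|b|^2b)\ov{(a-b)}\big]&=\tfrac12(|a|^2+|b|^2)|a-b|^2+\tfrac12(|a|^2-|b|^2)^2,\label{el1}\\
\big||a|^2a-|b|^2b\big|&\leq\tfrac32(|a|^2+|b|^2)|a-b|.\label{el2}
\end{align}
From \eqref{el1}, \eqref{TU} and \eqref{fejer} we get
\begin{equation}\label{XD}
\pi X^2\leq\lim_{K\to\infty}\Re\langle D,J_Kw\rangle=\lim_{K\to\infty}\Re\langle D,J_K(1-Q)w\rangle=\langle D,GD\rangle\lesssim\|D\|_0^2 .
\end{equation}
Next, let $g=\Pi_{>N}g$ with $\|g\|_0\leq1$. By \eqref{el2} and the Cauchy--Schwarz inequality,
$$
|\langle D,g\rangle|\lesssim X\big(\|u\,Ug\|_{L^2}+\|u\,U(e^{-i\tau H}g)\|_{L^2}\big)\lesssim\eta_NX .
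$$
For the low frequencies, we use $D=(e^{i\tau H}-1)\T(\phi)$, which gives
$$
\|\Pi_{\leq N}D\|_0\leq2(N+1)|\tau|\,\|\T(\phi)\|_0 .
$$
Together with \eqref{XD}, this yields $\|D\|_0\leq C_N|\tau|+C\eta_N\|D\|_0$, with $C$ independent of $N$ and $\tau$. By Lemma \ref{compact} we can fix $N$ with $C\eta_N\leq\frac12$. Hence $X+\|D\|_0\lesssim|\tau|$.

Dividing by $\tau$ and applying Fatou's lemma to the Hermite coefficients, we find $\T(\phi)\in\HH^2$, and so $(1-Q)\phi\in\HH^2$. Finally, $\||u_\tau|^2-|u|^2\|_{L^2(\Omega)}\leq\sqrt2X\lesssim|\tau|$.
\end{proof}

\subsection{Coercivity on the eigenspaces of $L$}
At high frequency, a function in $F_m$ consists of wave packets which all pass close to the origin, so it cannot avoid $u$. The next statement quantifies this.

\begin{prop}\label{coer}
For every $m\in\Z$ there exist $N_0$ and $c>0$ such that
$$
\|u\,Uv\|_{L^2(\Omega)}\geq c\|v\|_{-1/2}\qquad\text{for all }v\in F_m\cap\X\text{ with }\Pi_{\leq N_0}v=0 .
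$$
\end{prop}

\begin{proof}
\underline{Step 1: the symbol.} By Proposition \ref{mono}, $V=|u|^2$ has a representative which is continuous in $t$ with values in $L^2(\R^2)$. Its Fourier coefficients $V_j=\int_0^\pi V(t)e^{4ijt}\,dt$ satisfy
\begin{equation}\label{wiener}
\sum_{j\in\Z}\|V_j\|_{L^2(\R^2)}<\infty .
\end{equation}
We claim that $V(t_0)\neq0$ for every $t_0$. Indeed, $\|e^{itH}\phi\|_{L^4}^2=\|V(t)\|_{L^2}$ for almost every $t$. If $V(t_0)=0$, then $e^{itH}\phi\to0$ in $L^4$ along a sequence $t\to t_0$. Since $t\mapsto e^{itH}\phi$ is continuous in $\mathcal S'$, this forces $\phi=0$.

By continuity and the compactness of $\R/\pi\Z$, there is therefore an annulus $\mathcal A=\{R^{-1}\leq|x|\leq R\}$ such that
$$
a(t)=\int_{\mathcal A}V(t,x)\frac{dx}{|x|}\geq a_0>0\qquad\text{for all }t.
$$

\step{Step 2: Laguerre asymptotics.} In polar coordinates, set
$$
e_k=(1+k)^{1/4}\Big(\frac{k!}{\pi(k+|m|)!}\Big)^{1/2}r^{|m|}L_k^{(|m|)}(r^2)e^{-r^2/2}e^{im\theta},\qquad k\geq0 .
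$$
Up to sign, $e_k=(1+k)^{1/4}\phi_{|m|+2k,m}$. Thus $He_k=(4k+2|m|+2)e_k$, and $v=\sum v_ke_k$ satisfies $\|v\|_{-1/2}^2\approx\sum|v_k|^2$. Fej\'er's formula \cite[Theorem 8.22.1]{Sz} gives, uniformly on $\mathcal A$,
$$
e_k=\frac{e^{im\theta}}{\pi\sqrt r}\cos\Big(2\sqrt k\,r-\frac{|m|\pi}2-\frac\pi4\Big)+O(k^{-1/2}).
$$
So the $e_k$ are uniformly bounded on $\mathcal A$. By the Riemann--Lebesgue lemma, for each fixed $j$,
\begin{equation}\label{weak}
e_{l+j}\ov{e_l}\rightharpoonup\frac1{2\pi^2|x|}\quad\text{weakly in }L^2(\mathcal A)\quad\text{as }l\to\infty .
\end{equation}

\step{Step 3: comparison with a Toeplitz form.} For a finite sum $v=\sum_{k\geq k_0}v_ke_k$,
$$
\|u\,Uv\|_{L^2(\Omega)}^2\geq\int_0^\pi\!\!\int_{\mathcal A}V|Uv|^2=\sum_{k,l}\Gamma_{k,l}v_k\ov{v_l},\qquad\Gamma_{k,l}=\int_{\mathcal A}V_{k-l}\,e_k\ov{e_l}\,dx .
$$
We have $|\Gamma_{k,l}|\lesssim\|V_{k-l}\|_{L^2}$. By \eqref{weak}, $\Gamma_{l+j,l}$ tends to $\gamma_j=\frac1{2\pi^2}\int_0^\pi a(t)e^{4ijt}dt$ as $l\to\infty$. By \eqref{wiener} and dominated convergence,
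$$
\rho(k_0)=\sum_{j\in\Z}\ \sup_{k,l\geq k_0,\ k-l=j}|\Gamma_{k,l}-\gamma_j|\longrightarrow0\quad\text{as }k_0\to\infty .
$$
Schur's test then gives
$$
\sum_{k,l}\Gamma_{k,l}v_k\ov{v_l}\geq\frac1{2\pi^2}\int_0^\pi a(t)\Big|\sum_kv_ke^{4ikt}\Big|^2dt-\rho(k_0)\sum_k|v_k|^2\geq\Big(\frac{a_0}{2\pi}-\rho(k_0)\Big)\sum_k|v_k|^2 .
$$
Taking $k_0$ large proves the proposition for finite sums. For general $v$, apply this to $J_Kv$, and use \eqref{fejer} and Fatou's lemma.
\end{proof}

\begin{prop}\label{H32}
We have $\phi\in\HH^{3/2}$.
\end{prop}

\begin{proof}
By Proposition \ref{mono}, only $Q\phi$ has to be considered. With the notation of its proof, set
$$
v=\Pi_{>N_0}Qw=w-GD-\Pi_{\leq N_0}Qw\ \in F_m\cap\X .
$$
Both $GD$ and $\Pi_{\leq N_0}Qw$ are $O(|\tau|)$ in $L^2$, and $\|u\,Uw\|_{L^2}\leq X\lesssim|\tau|$. By the H\"older and Strichartz inequalities, $\|u\,Uv\|_{L^2}\lesssim|\tau|$. Proposition \ref{coer} now gives
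$$
\|(e^{i\tau H}-1)\Pi_{>N_0}Q\phi\|_{-1/2}\lesssim|\tau| .
$$
Letting $\tau\to0$, we obtain $HQ\phi\in\HH^{-1/2}$.
\end{proof}

\subsection{Gaussian decay}
We regard $\HH^{3/2}$ as a real Hilbert space. By \eqref{T2},
$$
\Phi(\psi)=(1-Q)\psi-G\T(\psi)+H^{1/2}Q\T(\psi)
$$
is a continuous polynomial map from $\HH^{3/2}$ to itself. By \eqref{split}, $\Phi(\phi_\tau)=0$ for all $\tau$.

\begin{prop}\label{lin}
If $N$ is large enough, then $\|v\|_{3/2}\lesssim\|\Phi'(\phi)v\|_{3/2}$ for all $v\in\Pi_{>N}\HH^{3/2}$.
\end{prop}

\begin{proof}
By density we may assume that $v$ is a finite combination of Hermite functions. The constants below do not depend on $N\geq N_0$. Set $v'=Qv$, $\ v''=(1-Q)v$, and let
$$
\Lambda v=2\T(\phi,v,\phi)+\T(\phi,\phi,v)
$$
be the differential of $\T$ at $\phi$. The two components of $h=\Phi'(\phi)v$ are
$$
(1-Q)h=v''-G\Lambda v,\qquad Qh=H^{1/2}Q\Lambda v .
$$
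By \eqref{T1} and \eqref{T2},
$$
\|\Lambda v\|_{3/2}\leq\|\Lambda v\|_{1/2}^{1/2}\|\Lambda v\|_{5/2}^{1/2}\lesssim\|v\|_{-1/2}^{1/2}\|v\|_{3/2}^{1/2}\lesssim N^{-1/2}\|v\|_{3/2}.
$$
The first component thus controls $v''$. Using \eqref{T2} to bound $\Lambda v''$, the second then controls $Q\Lambda v'$:
\begin{equation}\label{vpp}
\|v''\|_{3/2}+\|Q\Lambda v'\|_{5/2}\lesssim\|h\|_{3/2}+N^{-1/2}\|v\|_{3/2}.
\end{equation}
If $Q=0$, this suffices. Otherwise let $g=iHv'\in F_m$. By \eqref{TU} and Proposition \ref{coer},
$$
\Re\langle\Lambda g,g\rangle=2\pi\int_\Omega\Big(2|u|^2|Ug|^2+\Re\big(u^2\,\ov{Ug}^{\,2}\big)\Big)\geq2\pi\|u\,Ug\|_{L^2}^2\gtrsim\|g\|_{-1/2}^2 .
$$
Hence $\|v'\|_{3/2}=\|g\|_{-1/2}\lesssim\|Q\Lambda g\|_{1/2}$.

By \eqref{leib}, $iH\Lambda v'-\Lambda g$ is a sum of terms in which the arguments of $\T$ are $iH\phi$, $\phi$ and $v'$, in some order. So \eqref{T1} gives
$$
\|iH\Lambda v'-\Lambda g\|_{1/2}\lesssim\|H\phi\|_{-1/2}\|\phi\|_1\|v'\|_1\lesssim N^{-1/4}\|v\|_{3/2}.
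$$
Therefore $\|v'\|_{3/2}\lesssim\|Q\Lambda v'\|_{5/2}+N^{-1/4}\|v\|_{3/2}$. Combining this with \eqref{vpp} and taking $N$ large finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $N$ as in Proposition \ref{lin}, and set $Y=\Pi_{\leq N}\HH^{3/2}$ and $Z=\Pi_{>N}\HH^{3/2}$. The restriction of $\Phi'(\phi)$ to $Z$ is bounded below, so it has a bounded real-linear left inverse $B:\HH^{3/2}\to Z$.

The polynomial map $(p,q)\mapsto B\Phi(p+q)$ from $Y\times Z$ to $Z$ vanishes at $(\Pi_{\leq N}\phi,\Pi_{>N}\phi)$, and its differential in $q$ at this point is the identity. By the analytic implicit function theorem, its zeros near this point form the graph $q=\Psi(p)$ of a real analytic map.

The curve $\tau\mapsto\phi_\tau$ is continuous in $\HH^{3/2}$ and lies in the zero set of $\Phi$. Thus, for small $\tau$,
$$
e^{i\tau H}\phi=p(\tau)+\Psi(p(\tau)),\qquad p(\tau)=e^{i\tau H}\Pi_{\leq N}\phi .
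$$
Since $Y$ is finite-dimensional, $p$ is real analytic. Hence so is $\tau\mapsto e^{i\tau H}\phi\in L^2$ near $\tau=0$. Its Taylor coefficients are $(iH)^k\phi/k!$, so $\|H^k\phi\|_0\leq C^{k+1}k!$ for all $k$. It follows that $e^{\sigma H}\phi\in L^2$ for $\sigma<1/C$.

By Mehler's formula, $e^{-\sigma H}$ has the kernel
$$
\mathcal K(x,x')=\frac1{2\pi\sinh2\sigma}\exp\Big(-\frac{x\cdot x+x'\cdot x'}{2\kappa}+\frac{x\cdot x'}{\sinh2\sigma}\Big).
$$
It is entire in $x$, and a Gaussian integration gives
$$
\|\mathcal K(x+iy,\cdot)\|_{L^2}=C_\sigma\exp\Big(-\frac\kappa2|x|^2+\frac1{2\kappa}|y|^2\Big).
$$
Writing $\phi=e^{-\sigma H}(e^{\sigma H}\phi)$, we obtain \eqref{point} for $\phi$. The same argument applies to $\widehat\phi$, because $H$ commutes with the Fourier transform.
\end{proof}

\section{Two families of stationary waves}

\subsection{There is no uniform rate}
Let $\mathcal G$ be the group generated by the symmetries listed in \cite[Section 2.2]{GHT}. These are phase and space rotations, translations, modulations, dilations, and the operators $e^{is|x|^2}$, $e^{is\Delta}$, $e^{isH}$. The following family is an analogue, for dilations, of the waves $\sinh(az)e^{-|z|^2/2}$ of \cite[Appendix A]{GGT}.

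\begin{prop}\label{two}
For every $\lambda>1$, the function
$$
\chi_\lambda(x)=\lambda e^{-\lambda^2|x|^2/2}-\lambda^{-1}e^{-|x|^2/(2\lambda^2)}
$$
solves \eqref{EL} with $\mu=0$ and $\omega=\pi^2\big(1-\frac2{\lambda^2+\lambda^{-2}}\big)$. If $S\in\mathcal G$, $\sigma>0$ and $e^{\sigma H}S\chi_\lambda\in L^2$, then $\tanh2\sigma\leq\lambda^{-2}$.
\end{prop}

\begin{proof}
Write $x$ in \eqref{defT} as a real multiple of $e=(\cos\theta,\sin\theta)$, with $\theta\in[0,\pi)$. Setting $z_1=z\cdot e$ and $z_2=z\cdot e^\perp$, we obtain an average over rotations in the spirit of \cite{HZ}:
$$
\T(f_1,f_2,f_3)(z)=\int_0^\pi\!\!\iint_{\R^2}f_1(re+z_2e^\perp)f_2(z_1e+se^\perp)\ov{f_3(re+se^\perp)}\,dr\,ds\,d\theta .
$$
For $g_a=e^{-a|x|^2}$ and $a,b,c>0$, this gives
\begin{equation}\label{gauss}
\T(g_a,g_b,g_c)=\frac{\pi\,k_{a,b}}{\sqrt{(a+c)(b+c)}},\qquad k_{a,b}(z)=\int_0^\pi e^{-az_2^2-bz_1^2}\,d\theta,
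\end{equation}
with $k_{a,b}=k_{b,a}$ and $k_{a,a}=\pi g_a$. For $f=\sqrt a\,g_a-\sqrt b\,g_b$, we deduce that $\T(g_a,g_b,f)=0$ and
$$
\T(g_a,g_a,f)=\frac{\nu}{\sqrt a}\,g_a,\qquad\T(g_b,g_b,f)=-\frac\nu{\sqrt b}\,g_b,\qquad\nu=\pi^2\Big(\frac12-\frac{\sqrt{ab}}{a+b}\Big).
$$
Hence $\T(f)=\nu f$. The first claim follows, since $\chi_\lambda=\sqrt2f$ for $a=\lambda^2/2$ and $b=\lambda^{-2}/2$.

Each generator of $\mathcal G$ preserves the family of Gaussians $ce^{-\zeta|x|^2/2+\beta\cdot x}$, with $\Re\zeta>0$ and $\beta\in\C^2$. It acts on $\zeta$ by an isometry of the hyperbolic metric $|d\zeta|/\Re\zeta$, and the $e^{isH}$ act as the rotations about $\zeta=1$. Thus $S\chi_\lambda$ is a sum of two Gaussians whose parameters $\zeta_1,\zeta_2$ are at distance $4\log\lambda$.

Let $\zeta_1$ be the one farther from $1$, at distance $\rho\geq2\log\lambda$. Applying $e^{isH}$ does not affect the hypothesis, so we may assume that $\zeta_1=e^{-\rho}$. This is the only point of minimal real part in the closed disc of center $1$ and radius $\rho$, so $\Re\zeta_2>\zeta_1$. The first Gaussian therefore dominates at infinity. The bound \eqref{point}, which only uses $e^{\sigma H}S\chi_\lambda\in L^2$, forces $\tanh2\sigma\leq e^{-\rho}\leq\lambda^{-2}$.
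\end{proof}

\subsection{Resonant waves}

\begin{prop}\label{Pwave}
For every integer $m\leq0$, the equation $(L-m)\phi=\T(\phi)$ has a solution in $L^2$ which is not $M$-stationary. In particular, there exist $P$-stationary waves which are not $M$-stationary.
\end{prop}

\begin{proof}
Take $\phi=x\phi_{3,1}+y\phi_{n,n}$ with $x,y>0$ and $n\geq5$. By \cite[Proposition 5.2]{GHT}, $\T(\phi_{3,1},\phi_{3,1},\phi_{n,n})$ and $\T(\phi_{n,n},\phi_{n,n},\phi_{3,1})$ are carried by the modes $(6-n,2-n)$ and $(2n-3,2n-1)$. Neither mode exists, so both terms vanish. Therefore
$$
\T(\phi)=(\beta x^2+2\delta_ny^2)\,x\phi_{3,1}+(2\delta_nx^2+\beta_ny^2)\,y\phi_{n,n},
$$
where $\beta=\E(\phi_{3,1})>0$, $\ \beta_n=\E(\phi_{n,n})\approx n^{-1/2}$, and
$$
\delta_n=2\pi^2\int_{\R^2}|\phi_{3,1}|^2|\phi_{n,n}|^2\lesssim\frac1{n!}\int_0^\infty(1+s)^3s^ne^{-2s}\,ds\lesssim n^32^{-n}.
$$
The equation reduces to $\beta x^2+2\delta_ny^2=1-m$ and $2\delta_nx^2+\beta_ny^2=n-m$, that is,
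$$
x^2=\frac{(1-m)\beta_n-2(n-m)\delta_n}{\beta\beta_n-4\delta_n^2},\qquad y^2=\frac{(n-m)\beta-2(1-m)\delta_n}{\beta\beta_n-4\delta_n^2}.
$$
Both right-hand sides are positive for large $n$. Since $\phi$ is not an eigenfunction of $L$, the function $\T(\phi)=(L-m)\phi$ is not a multiple of $\phi$.
\end{proof}

\section{Stationary waves in the Bargmann--Fock space}\label{secfock}

The Bargmann--Fock space consists of the $L^2$ functions $F(z)e^{-|z|^2/2}$ with $F$ entire on $\C$. The functions $\phi_{k,k}=(\pi k!)^{-1/2}z^ke^{-|z|^2/2}$ form an orthonormal basis of it.

\begin{theo}\label{fock}
If $\phi\neq0$ belongs to the Bargmann--Fock space and solves \eqref{EL}, then for some $C>0$,
$$
|\phi(z)|\leq Ce^{C|z|-|z|^2/2},\qquad z\in\C .
$$
In particular, $\phi$ has $O(R)$ zeros in the disc of radius $R$ as $R\to\infty$.
\end{theo}

Both bounds are attained by the stationary waves $\sinh(az)e^{-|z|^2/2}$.

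\begin{proof}
Write $\phi=\sum c_k\phi_{k,k}$, and set
$$
p(\lambda)=\sum_k|c_k|^2\lambda^k,\qquad b_n=\sum_{i+j=n}|c_i|^2|c_j|^2,\qquad M=p(1).
$$
By \cite[Lemma 8.1]{GHT} and \eqref{TU}, $(\omega+\mu k)c_k=T_k$, where
$$
T_k=\pi\sum_{n\geq k}\ov{c_{n-k}}\,2^{-n}\binom nk^{1/2}\sum_{i+j=n}\binom ni^{1/2}c_ic_j .
$$
By the Cauchy--Schwarz inequality, the inner sum is at most $(2^nb_n)^{1/2}$ in modulus. A second application gives $|T_k|^2\leq\pi^2M\sum_{n\geq k}2^{-n}\binom nkb_n$. By the binomial theorem,
$$
\sum_k|T_k|^2\lambda^k\leq\pi^2M\,p\Big(\frac{1+\lambda}2\Big)^2 .
$$
The numbers $|\omega+\mu k|$ are bounded below, except for at most one index $k=m$. For this index and $\lambda\geq1$,
$$
|c_m|^2\lambda^m\leq2^mp\Big(\frac{1+\lambda}2\Big)\leq\frac{2^m}M\,p\Big(\frac{1+\lambda}2\Big)^2 .
$$
Hence there is $C_0$ such that $q(s)=C_0\,p(1+s)$ satisfies $q(2s)\leq q(s)^2$ for all $s\geq0$.

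By Theorem \ref{main}, $q(\delta)<\infty$ for some $\delta>0$. Thus $q(2^j\delta)\leq q(\delta)^{2^j}$ for all $j\geq0$. Since $p$ is nondecreasing, $p(\lambda)\leq Ce^{C\lambda}$ for $\lambda\geq1$. Finally,
$$
|F(z)|\leq\sum_k\frac{|c_k||z|^k}{\sqrt{k!}}\leq p(\lambda)^{1/2}e^{|z|^2/(2\lambda)},
$$
and we choose $\lambda=1+|z|$. The bound on the zeros follows from Jensen's formula.
\end{proof}

\section{Approximation of NLS with harmonic trapping in $L^2$}

\begin{theo}\label{approx}
For every $s\geq0$ there exist $c,C>0$ with the following property. Let $u_0\in\HH^s$ satisfy $0<\eps=\E(u_0)^{1/4}\leq c$, and let $u$ and $f$ solve \eqref{nls} and \eqref{CR} with data $u_0$. Then, for $0\leq t\leq c\,\eps^{-2}\log(1/\eps)$, the solution $u$ exists and $d(t)=u(t)-e^{itH}f(t/2\pi^2)$ satisfies
$$
\|d(t)\|_0\leq C\eps^3e^{C\eps^2t},\qquad\|d(t)\|_s\leq C\eps^2e^{C\eps^2t}\|u_0\|_s .
$$
\end{theo}

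Here $u$ is the solution in $C_tL^2_x\cap L^4_{t,\mathrm{loc}}L^4_x$. Since $\eps\lesssim\|u_0\|_0$, data of size $B$ in $\HH^s$ give an error at most $CB^3e^{CB^2t}$, as in \cite[Theorem 3.1]{GHT}. The mass, however, may be arbitrarily large. We do not claim that the time scale is optimal. The proof is the classical comparison of period maps, carried out in Strichartz norms.

\begin{proof}
\underline{Step 1: one period.} For $1<p<\infty$, the norm $\|H^{s/2}w\|_{L^p}$ is equivalent to $\|\langle\nabla\rangle^sw\|_{L^p}+\|\langle x\rangle^sw\|_{L^p}$, see \cite[Lemma 2.4]{YZ}. The fractional Leibniz rule then gives, on $[0,\pi]\times\R^2$,
\begin{equation}\label{tame}
\|H^{s/2}(w_1w_2\ov{w_3})\|_{L^{4/3}}\lesssim\sum_j\|H^{s/2}w_j\|_{L^4}\prod_{k\neq j}\|w_k\|_{L^4}.
\end{equation}
Let $\psi\in\HH^s$, with $\eta=\|U\psi\|_{L^4}$ small. By the Strichartz estimates, \eqref{tame} and the usual fixed point argument, \eqref{nls} has a solution $U\psi+r$ on $[0,\pi]$ with data $\psi$. In $L^\infty_tL^2_x\cap L^4_{t,x}$, the norm of $r$ is $O(\eta^3)$ and that of $H^{s/2}r$ is $O(\eta^2\|\psi\|_s)$. Insert these bounds in Duhamel's formula and use $e^{i\pi H}=1$. The value of the solution at $t=\pi$ is then
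\begin{equation}\label{period}
\psi-iU^*\big(|U\psi|^2U\psi\big)+\rho,\qquad\|\rho\|_0\lesssim\eta^5,\quad\|\rho\|_s\lesssim\eta^4\|\psi\|_s .
\end{equation}
By \eqref{TU}, $\tilde f(t)=f(t/2\pi^2)$ solves $i\partial_t\tilde f=\frac1\pi U^*(|U\tilde f|^2U\tilde f)$. By \eqref{tame} again, the solution of this equation with data $\psi$ moves on $[0,\pi]$ by $O(\eta^3)$ in $L^2$ and by $O(\eta^2\|\psi\|_s)$ in $\HH^s$. Its value at $t=\pi$ is therefore also of the form \eqref{period}.

\step{Step 2: iteration.} Let $u_j=u(j\pi)$, $\ f_j=\tilde f(j\pi)$ and $d_j=u_j-f_j$. Conservation of $\E$ gives $\|Uf_j\|_{L^4}\approx\eps$. As long as $\|d_j\|_0\leq\eps$, we also have $\|Uu_j\|_{L^4}\lesssim\eps$. Step 1 then applies to both solutions, and $n_j=\|u_j\|_s+\|f_j\|_s$ satisfies $n_{j+1}\leq(1+C\eps^2)n_j$. By \eqref{period} and \eqref{tame},
\begin{align*}
\|d_{j+1}\|_0&\leq(1+C\eps^2)\|d_j\|_0+C\eps^5,\\
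\|d_{j+1}\|_s&\leq(1+C\eps^2)\|d_j\|_s+C\big(\eps\|d_j\|_0+\eps^4\big)n_j .
\end{align*}
The first inequality gives $\|d_j\|_0\leq\eps^3e^{C\eps^2j}$. If $c$ is small, this stays below $\eps$ on the stated time interval. The second then gives
$$
\|d_j\|_s\lesssim j\eps^4e^{C\eps^2j}\|u_0\|_s\lesssim\eps^2e^{C'\eps^2j}\|u_0\|_s .
$$
For $t\in[j\pi,(j+1)\pi]$, Step 1 shows that $e^{-itH}u(t)-u_j$ and $\tilde f(t)-f_j$ are $O(\eps^3)$ in $L^2$ and $O(\eps^2n_j)$ in $\HH^s$. This completes the proof.
\end{proof}

\end{document}
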